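\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\del}{\partial}
\newcommand{\zbar}{\overline{z}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}

\begin{document}

\title{A short proof of the exponential convergence\\
of large-scale solutions of Hitchin's equations}
\author{Claude}
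\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(E,\theta)$ be a stable Higgs bundle of degree $0$ on a compact
Riemann surface, obtained as the direct image of a line bundle on its
normalized spectral curve. Mochizuki and Szab\'o showed that, away from
the discriminant, the harmonic metrics of $(E,t\theta)$ approach a
decoupled harmonic metric exponentially fast as $t\to\infty$, and
uniformly in families. We give a short self-contained proof. The
diagonal part of the difference of the two Chern connections is a
holomorphic $1$-form on the normalized spectral curve, and a local
estimate shows that the real parts of its periods are exponentially
small. No approximate solutions are constructed.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $X$ be a compact connected Riemann surface with a K\"ahler metric
$g_X$, and let $(E,\theta)$ be a Higgs bundle of rank $r$ on $X$. For a
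Hermitian metric $h$ of $E$, write $\nabla_h$ for the Chern connection,
$R(h)$ for its curvature and $\theta^{\dagger}_h$ for the adjoint of
$\theta$. One calls $h$ \emph{harmonic} if
\[
 R(h)+[\theta,\theta^{\dagger}_h]=0,
\]
and \emph{decoupled} if both summands vanish. Given two metrics $h_0$
and $h$, define the automorphism $s(h_0,h)$ by
$h(v,w)=h_0(s(h_0,h)v,w)$.

Assume that $(E,\theta)$ is stable of degree $0$, and fix a flat metric
$h_{\det E}$ of $\det E$. By the theorem of Hitchin \cite{Hitchin} and
Simpson \cite{S88}, for each $t>0$ exactly one harmonic metric $h_t$ of
$(E,t\theta)$ has determinant $h_{\det E}$. Assume also that $\theta$
has $r$ distinct eigenvalues outside a finite set $D\subset X$. Let $Y$
be the normalization of the spectral curve and $\pi:Y\to X$ the
projection. We put $X^{\circ}=X\setminus D$ and
$Y^{\circ}=\pi^{-1}(X^{\circ})$.

Mochizuki \cite{Mochizuki} proved that the eigenlines of $\theta$ become
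$h_t$-orthogonal at an exponential rate on compact subsets of
$X^{\circ}$; see \cite{Sagman-Smillie} for an extension to arbitrary
Higgs fields. This local estimate does not determine the lengths of the
eigenvectors, so the convergence of $h_t$ is a global question. It was
studied in rank two by Mazzeo, Swoboda, Weiss and Witt \cite{MSWW} and in
\cite{Mochizuki}, for cyclic Higgs bundles by Collier and Li
\cite{Collier-Li}, and for smooth spectral curves with a restriction on
the ramification by Fredrickson \cite{Fredrickson}.

Mochizuki and Szab\'o \cite{MS} obtained exponential convergence in any
rank and for any ramification. They solve Dirichlet problems near $D$,
estimate the solutions by means of local symmetric pairings, and glue
them to the expected limit. A compactness argument shows that $h_t$ is
close to the glued metric, and further estimates give the rate. Our
purpose is to prove their theorem without these steps.

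\subsection{Main results}

\subsubsection{The order of convergence}

\begin{condition}
\label{cond}
There is a line bundle $L$ on $Y$ such that $E\simeq\pi_{\ast}L$, with
$\theta$ given by multiplication by the tautological $1$-form.
\hfill\qed
\end{condition}

Under this condition there is a natural decoupled metric $h_{\infty}$ of
$(E,\theta)_{|X^{\circ}}$ with determinant $h_{\det E}$. We recall it in
\S\ref{sub;limit}. Iterated covariant derivatives are taken with respect
to $\nabla_{h_{\infty}}$ and the Levi-Civita connection of $g_X$.

\begin{thm}[{\cite[Theorem 1.7]{MS}}]
\label{thm;main}
Assume Condition {\rm\ref{cond}}, and let $K\subset X^{\circ}$ be
compact. There are positive constants $\epsilon$ and $C_0,C_1,\ldots$
such that
\begin{equation}
\label{eq;main}
 \bigl|\nabla_{h_{\infty}}^{\ell}\bigl(s(h_{\infty},h_t)-\id\bigr)
 \bigr|_{h_{\infty},g_X}
 \leq C_{\ell}\,e^{-\epsilon t}
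\end{equation}
on $K$, for all $\ell\geq 0$ and $t\geq 1$.
\end{thm}

The $L^2_{\ell}$-estimates stated in \cite{MS} follow by integration.
Here $\epsilon$ is moreover independent of $\ell$.

\subsubsection{A family case}
\label{sub;family-setting}

Let $\cY\to\cS$ be a proper holomorphic submersion of complex manifolds
whose fibres $Y_x$ are connected curves. Let
$\Phi_0:\cY\to\cS\times T^{\ast}X$ be a holomorphic map over $\cS$ such
that the induced map $\Phi_1:\cY\to\cS\times X$ is proper and finite, of
degree $r$. Let $\cD\subset\cS\times X$ be a closed analytic
hypersurface, finite over $\cS$, and put
$\cY^{\circ}=\cY\setminus\Phi_1^{-1}(\cD)$. We assume that on
$\cY^{\circ}$ the map $\Phi_1$ is a covering of
$(\cS\times X)\setminus\cD$ and the map $\Phi_0$ is injective.

Write $\pi_x:Y_x\to X$ for the restriction of $\Phi_1$. For each
$x\in\cS$, take any line bundle $L_x$ on $Y_x$ of degree
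$g(Y_x)-rg(X)+r-1$. Then $E_x=\pi_{x\ast}L_x$ has degree $0$, and
$\Phi_0$ induces a Higgs field $\theta_x$ on it. This Higgs bundle is
stable: $Y_x\cap\cY^{\circ}$ is connected, so there is no non-zero proper
invariant subbundle. After choosing any flat metric of $\det E_x$, we get
the metrics $h_{t,x}$ and $h_{\infty,x}$.

\begin{thm}[{\cite[Theorem 1.8]{MS}}]
\label{thm;family}
Let $\cK\subset(\cS\times X)\setminus\cD$ be compact. There are positive
constants $\epsilon$ and $C_0,C_1,\ldots$ such that the pair
$(h_{\infty,x},h_{t,x})$ satisfies {\rm(\ref{eq;main})} at $P$, for all
$(x,P)\in\cK$, $\ell\geq 0$ and $t\geq 1$. The constants do not depend on
the line bundles $L_x$ or on the metrics of $\det E_x$.
\end{thm}

In \cite{MS}, the $L_x$ are the restrictions of one line bundle on $\cY$.

\subsubsection{Outline of the proof}

A point of $Y^{\circ}$ is an eigenline of $\theta$. Let $\Pi$ be the
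projection onto this line along the other eigenlines, and let $v$ be a
non-zero vector in it. We consider the function and the $(1,0)$-form on
$Y^{\circ}$ given by
\begin{equation}
\label{eq;def}
 u_t=\log\frac{h_t(v,v)}{h_{\infty}(v,v)},
 \qquad
 \omega_t=\tr\bigl(\Pi\cdot\pi^{\ast}(\nabla_{h_t}-\nabla_{h_{\infty}})\bigr).
\end{equation}
In an eigenframe, a commutator with $\theta$ has zero diagonal. Hence
Hitchin's equation implies that $\omega_t$ is holomorphic. A short
computation shows that it has no pole on $Y$. The asymptotic
orthogonality of the eigenlines gives
\[
 \omega_t+\overline{\omega}_t=du_t+O(e^{-\epsilon t})
\]
on compact subsets of $Y^{\circ}$. Since $du_t$ has no periods, Hodge
theory on $Y$ shows that $\omega_t$ is exponentially small, and then so
is $du_t$. The determinant fixes the constant of integration. Thus $u_t$
is exponentially small, which is the information missing from the local
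estimate.

The holomorphy of $\omega_t$ has a precedent. In the proof of
\cite[Proposition 5.7]{Cao}, in a rank two setting, Cao observes that the
Chern connection projected to an eigenline differs from the decoupled
connection by a holomorphic $1$-form on the punctured spectral curve, and
he uses this to identify the two connections. What we add is the
computation at a ramification point of arbitrary order, and the estimate
of the periods which turns this observation into a proof of Theorems
\ref{thm;main} and \ref{thm;family}. The local estimate in
\S\ref{sec;disc} is essentially due to Simpson \cite{S90,S92} and
Mochizuki \cite{Mochizuki}. We prove it in full, so that the existence of
$h_t$ is the only result on Higgs bundles that we quote.

\subsubsection{The symmetric case and the irreducible case}

The introduction of \cite{MS} contains two further theorems, on Higgs
bundles with a symmetric pairing and on locally irreducible spectral
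curves. We derive both from the same local estimate in
\S\ref{sec;complements}, which is not needed for the theorems above. We
do not treat the extension to wild filtered Higgs bundles
\cite[Theorem 7.5]{MS}, nor the comparison of $h_t$ with the glued
metrics \cite[Theorems 7.17 and 7.22]{MS}, from which the theorems above
are deduced there.

\section{Preliminaries}

\subsection{Hitchin's equation in a holomorphic frame}

Let $(E,f\,dz)$ be a Higgs bundle on an open subset of $\C$, with a
Hermitian metric $h$. We put $\Delta=\del_z\del_{\zbar}$, and we use the
Hilbert--Schmidt norm for endomorphisms. For a holomorphic frame
$e_1,\ldots,e_r$, put $H_{ij}=h(e_j,e_i)$ and $A=H^{-1}\del_zH$. Then
$\nabla_h=d+A\,dz$ and $f^{\dagger}=H^{-1}f^{\ast}H$, where $\ast$ is the
conjugate transpose. The metric is harmonic for $(E,tf\,dz)$ if and only
if
\begin{equation}
\label{eq;hitchin}
 \del_{\zbar}A=t^2[f,f^{\dagger}].
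\end{equation}
In that case the induced metrics of $E^{\vee}$, $\End E$ and
$\bigwedge^mE$ are harmonic for the induced Higgs fields.

\begin{lem}
\label{lem;bochner}
Assume {\rm(\ref{eq;hitchin})}. If a holomorphic section $v$ satisfies
$fv=\lambda v$ for a function $\lambda$, then
\[
 \Delta|v|^2\geq t^2|(f^{\dagger}-\overline{\lambda})v|^2,
 \qquad
 |v|^2\,\Delta\log|v|^2\geq t^2|(f^{\dagger}-\overline{\lambda})v|^2,
\]
the latter where $v\neq0$. In particular, $\log|v|$ is subharmonic.
\end{lem}
\pf
We have $\del_z|v|^2=h(\nabla_zv,v)$ and
$\nabla_{\zbar}\nabla_zv=t^2[f-\lambda,f^{\dagger}-\overline{\lambda}]v$.
Hence
$\Delta|v|^2=|\nabla_zv|^2+t^2|(f^{\dagger}-\overline{\lambda})v|^2$. For
the second inequality, use
$\bigl|\del_z|v|^2\bigr|\leq|\nabla_zv|\,|v|$.
\hfill\qed

\vspace{.1in}
Applying this to $\End E$, we find that any holomorphic endomorphism $g$
commuting with $f$ satisfies
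\begin{equation}
\label{eq;bochner}
 \Delta|g|^2\geq t^2|[f^{\dagger},g]|^2,
 \qquad
 |g|^2\,\Delta\log|g|^2\geq t^2|[f^{\dagger},g]|^2.
\end{equation}

\subsection{The limiting metric}
\label{sub;limit}

The eigenlines of $\theta$ form a line bundle on $Y^{\circ}$. For a
metric $k$ of this line bundle, let $\pi_{\ast}k$ be the metric of
$E_{|X^{\circ}}$ which makes the eigenlines orthogonal and restricts to
$k$ on them. The decoupled metrics are exactly the $\pi_{\ast}k$ with $k$
flat.

Assume Condition \ref{cond}. The eigenline bundle is then
$L_{|Y^{\circ}}$. The curve $Y$ is connected, since otherwise the stable
Higgs bundle $(E,\theta)$ would be a direct sum. Let $R_{\pi}$ be the
ramification divisor of $\pi$. By the Riemann--Roch and Riemann--Hurwitz
formulas, $2\deg L-\deg R_{\pi}=2\deg E=0$. So $L^{\otimes2}(-R_{\pi})$
has a flat metric, unique up to a constant factor. We define a flat
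metric $k$ of $L_{|Y^{\circ}}$ by $k(v,v)=|v\otimes v|$, and we put
$h_{\infty}=\pi_{\ast}k$.

Let $z$ be a coordinate centred at $P\in D$. Near $P$ we have
$E=\bigoplus_{Q\in\pi^{-1}(P)}E_Q$, where $E_Q$ is the direct image of
the restriction of $L$ to a disc around $Q$. On this disc choose a
coordinate $\zeta$ with $z=\zeta^m$. Choose a frame $e$ of $L$ such that
the frame $\zeta^{m-1}e\otimes e$ of $L^{\otimes2}(-R_{\pi})$ has norm
$1$, that is, $k(e,e)=|\zeta|^{1-m}$. Then
$e,\zeta e,\ldots,\zeta^{m-1}e$ is a frame of $E_Q$, and for
$0\leq a,b\leq m-1$ we have
\begin{equation}
\label{eq;model}
 h_{\infty}(\zeta^ae,\zeta^be)
 =\sum_{\zeta^m=z}\zeta^a\,\overline{\zeta}{}^{\,b}\,|\zeta|^{1-m}
 =m\,\delta_{ab}\,|z|^{(2a+1-m)/m}.
\end{equation}
The exponents add up to $0$. Therefore $\det h_{\infty}$ extends to a
flat metric of $\det E$ on $X$, and we fix the constant factor by
requiring $\det h_{\infty}=h_{\det E}$.

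\begin{rem}
\label{rem;unique}
{\rm
In \cite{MS} the limit is specified by a filtered bundle. That definition
gives a decoupled metric with determinant $h_{\det E}$ and with two
properties near each $P\in D$:
\begin{itemize}
\item[(a)] it lies between $|z|^{N}$ and $|z|^{-N}$ times a smooth metric
of $E$, for some $N$;
\item[(b)] for each $Q\in\pi^{-1}(P)$, it induces a metric of $\det E_Q$
which extends smoothly over $P$.
\end{itemize}
By (\ref{eq;model}), our metric has these properties too, and they
characterize it. Indeed, suppose that $\pi_{\ast}k$ and
$\pi_{\ast}(e^{\varphi}k)$ both have them. Then $\varphi$ is harmonic on
$Y^{\circ}$. By (a), $\varphi-c\log|\zeta|$ is bounded near $Q$ for some
$c\in\R$, and (b) forces $c=0$. So $\varphi$ is constant, and it vanishes
because the determinants agree.
\hfill\qed}
\end{rem}

\section{Estimates on a disc}
\label{sec;disc}

Put $B(\rho)=\{|z|<\rho\}$. Let $(E,f\,dz)$ be a Higgs bundle of rank $r$
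on $B(5)$ whose eigenvalues $\lambda_1,\ldots,\lambda_r$ are holomorphic
functions satisfying
\begin{equation}
\label{eq;M}
 |\lambda_i|\leq M,\qquad |\lambda_i-\lambda_j|\geq M^{-1}\quad(i\neq j).
\end{equation}
Let $p_1,\ldots,p_r$ be the eigenprojections. By an \emph{eigenframe} we
mean a holomorphic frame with $fe_i=\lambda_ie_i$. Let $t\geq1$, and let
$h$ be any harmonic metric of $(E,tf\,dz)$. In this section $C$, $c$ and
$\epsilon$ denote positive constants depending only on $r$ and $M$.
Additional dependence is shown by subscripts.

\subsection{An almost orthonormal eigenframe}

The following lemma is a form of \cite[Proposition 2.3]{Mochizuki}. The
first half of its proof is Simpson's main estimate \cite{S90,S92}.

\begin{lem}
\label{lem;orth}
The functions $w_i=|p_i|^2-1$ satisfy $0\leq w_i\leq Ce^{-ct}$ on
$\overline{B(2)}$.
\end{lem}
\pf
We first bound $|f|$. At a given point, take an orthonormal basis in
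which $f$ is upper triangular, and put $J=\diag(1,\ldots,r)$. Then
\[
 |J|\,|[f^{\dagger},f]|\geq\tr\bigl(J[f^{\dagger},f]\bigr)
 =\sum_{i<j}(j-i)|f_{ij}|^2\geq|f|^2-rM^2.
\]
By (\ref{eq;bochner}), we get $\Delta\log|f|^2\geq c|f|^2$ wherever
$|f|^2\geq2rM^2$. Consider a point of $B(4)$ at which
$(16-|z|^2)^2|f|^2$ is maximal. There, either $|f|^2\leq2rM^2$, or
\[
 c|f|^2\leq\Delta\log|f|^2\leq-2\Delta\log(16-|z|^2)
 =32\,(16-|z|^2)^{-2}.
\]
In both cases the maximum is at most $C$. Hence $|f|\leq C$ on
$\overline{B(3)}$.

Now $p_i=\prod_{j\neq i}(f-\lambda_j)/(\lambda_i-\lambda_j)$ is a
polynomial in $f$ with bounded coefficients. So on $\overline{B(3)}$ we
have $|p_i|\leq C$ and, by the Leibniz rule for commutators,
\[
 |[p_i,p_i^{\dagger}]|\leq C|[f,p_i^{\dagger}]|=C|[f^{\dagger},p_i]|.
\]
In a suitable orthonormal basis,
$p_i=\bigl(\begin{smallmatrix}1&b\\0&0\end{smallmatrix}\bigr)$ with a row
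vector $b$. Then $w_i=|b|^2$, and the upper right block of
$[p_i,p_i^{\dagger}]$ is $-b$. Thus (\ref{eq;bochner}) gives
\[
 \Delta w_i\geq ct^2w_i,\qquad 0\leq w_i\leq C
 \qquad\mbox{on $\overline{B(3)}$.}
\]
Choose $\delta>0$ with $\delta+9\delta^2=c$. The function
$\beta=Ce^{\delta t(|z|^2-9)}$ satisfies
$\Delta\beta=(\delta t+\delta^2t^2|z|^2)\beta\leq ct^2\beta$ on $B(3)$,
and $\beta\geq w_i$ on the boundary. Hence $w_i-\beta$ cannot have a
positive maximum, and $w_i\leq Ce^{-5\delta t}$ on $\overline{B(2)}$.
\hfill\qed

\begin{prop}
\label{prop;frame}
There is an eigenframe on $B(2)$, depending on $h$, in which $H$ and
$H^{-1}$ are bounded by $C$ and
\[
 \|H-I\|_{C^{\ell}(B(1))}\leq C_{\ell}\,e^{-\epsilon t}\qquad(\ell\geq0).
\]
\end{prop}
\pf
Take any eigenframe $(v_i)$ on $B(5)$, with dual frame $(v_i^{\vee})$.
Fix $i$. The functions $a=\log|v_i|$ and $a'=\log|v_i^{\vee}|$ are
subharmonic by Lemma \ref{lem;bochner}. Since
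$p_i=v_i\otimes v_i^{\vee}$, Lemma \ref{lem;orth} gives
\[
 0\leq a+a'=\log|p_i|\leq\eta:=Ce^{-ct}\qquad\mbox{on $\overline{B(2)}$.}
\]
Let $\hat a$ and $\hat a'$ be the harmonic functions on $B(2)$ with the
same boundary values as $a$ and $a'$. Then $a\leq\hat a$,
$a'\leq\hat a'$ and $\hat a+\hat a'\leq\eta$. It follows that
$0\leq\hat a-a\leq\eta$. Take a holomorphic function $\psi$ with real
part $\hat a$, and put $e_i=e^{-\psi}v_i$. We obtain an eigenframe with
\[
 e^{-\eta}\leq|e_i|\leq1,\qquad|e_i^{\vee}|=|p_i|/|e_i|\leq e^{2\eta}.
\]
The diagonal entries of the positive matrices $H$ and $H^{-1}$ are
$|e_i|^2$ and $|e_i^{\vee}|^2$, so both matrices are bounded. For
$i\neq j$ we have
\[
 |h(e_i,e_j)|=|h((p_i-p_i^{\dagger})e_i,e_j)|
 \leq|p_i-p_i^{\dagger}|=\sqrt{2w_i}.
\]
Therefore $S=H-I$ satisfies $|S|\leq Ce^{-4\epsilon t}$ on $B(2)$, for a
suitable $\epsilon$.

It remains to estimate the derivatives. In our frame $f$ is the matrix
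$\Lambda=\diag(\lambda_i)$, whose derivatives are bounded on $B(2)$ by
Cauchy's estimates, and
$f^{\dagger}=\overline{\Lambda}+H^{-1}[\overline{\Lambda},S]$. Thus
\begin{equation}
\label{eq;system}
 \del_zS=HA,\qquad\del_{\zbar}S=A^{\ast}H,\qquad
 \del_{\zbar}A=t^2\bigl[\Lambda,H^{-1}[\overline{\Lambda},S]\bigr].
\end{equation}
In particular, $\tr(A^{\ast}HA)=\Delta\tr S-\tr(H\del_{\zbar}A)$. We
multiply this by a cut-off function and integrate, moving $\Delta$ onto
the cut-off function. This gives
$\|A\|_{L^2(B(\rho))}\leq C_{\rho}\,te^{-2\epsilon t}$ for every
$\rho<2$. Recall also the elementary estimate
\begin{equation}
\label{eq;cauchy}
 \|A\|_{C^{\ell}(B(\rho'))}\leq C_{\ell,\rho,\rho'}
 \bigl(\|\del_{\zbar}A\|_{C^{\ell}(B(\rho))}+\|A\|_{L^2(B(\rho))}\bigr)
 \qquad(\rho'<\rho).
\end{equation}
It holds because $A$ differs from the Cauchy transform of a cut-off of
$\del_{\zbar}A$ by a function holomorphic near $\overline{B(\rho')}$.

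We claim that
$\|S\|_{C^{\ell}(B(\rho))}\leq C_{\ell,\rho}\,t^{2\ell}e^{-2\epsilon t}$
for all $\ell$ and all $\rho<2$. We know this for $\ell=0$. If it holds
for $\ell$, then $H$ and $H^{-1}$ are bounded in $C^{\ell}$ on each such
disc. The last equation of (\ref{eq;system}) and (\ref{eq;cauchy}) then
show that $A$ is $O(t^{2\ell+2}e^{-2\epsilon t})$ in $C^{\ell}$ on each
such disc. The first two equations of (\ref{eq;system}) give the claim
for $\ell+1$. The proposition follows.
\hfill\qed

\subsection{Comparison with a decoupled metric}

Let $h_0$ be any decoupled metric of $(E,f\,dz)$. We put
\[
 u_i=\log\frac{h(e_i,e_i)}{h_0(e_i,e_i)},\qquad
 \omega_i=\tr\bigl(p_i(\nabla_h-\nabla_{h_0})\bigr).
\]
These do not depend on the choice of the eigenframe $(e_i)$.

\begin{cor}
\label{cor;local}
The forms $\omega_i$ are holomorphic, and the following hold.
\begin{itemize}
\item[{\rm(i)}]
$|du_i-\omega_i-\overline{\omega}_i|\leq Ce^{-\epsilon t}$ on $B(1)$.
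\item[{\rm(ii)}]
If $\det h=\det h_0$, then $|u_1+\cdots+u_r|\leq Ce^{-\epsilon t}$ on
$B(1)$.
\item[{\rm(iii)}]
If $|u_i|\leq\delta\leq\delta_0$ on $B(1)$ for all $i$, then
$|\nabla_{h_0}^{\ell}(s(h_0,h)-\id)|_{h_0}
\leq C_{\ell,\delta_0}(\delta+e^{-\epsilon t})$ on $B(1/2)$.
\end{itemize}
\end{cor}
\pf
In any eigenframe, $h_0$ has the matrix $\diag(e^{\kappa_i})$ with
harmonic functions $\kappa_i$, and
\[
 u_i=\log H_{ii}-\kappa_i,\qquad\omega_i=(A_{ii}-\del_z\kappa_i)\,dz.
\]
Since $f$ is diagonal, (\ref{eq;hitchin}) gives
$\del_{\zbar}A_{ii}=t^2[f,f^{\dagger}]_{ii}=0$. So $\omega_i$ is
holomorphic.

Now use the frame of Proposition \ref{prop;frame}. We obtain (i) from
$\del u_i-\omega_i=(\del_z\log H_{ii}-A_{ii})\,dz$. We obtain (ii) from
$\sum u_i=\sum\log H_{ii}-\log\det H$. In (iii), the harmonic function
$\kappa_i=\log H_{ii}-u_i$ is $O(\delta+e^{-\epsilon t})$ on $B(1)$.
Hence so is each of its derivatives on $B(1/2)$. The claim follows,
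because $s(h_0,h)=\diag(e^{-\kappa_i})H$ and
$\nabla_{h_0}=d+\diag(\del\kappa_i)$.
\hfill\qed

\section{Large-scale solutions on a compact Riemann surface}

\subsection{Proof of Theorem \ref{thm;main}}
\label{sub;proof}

Let $u_t$ and $\omega_t$ be as in (\ref{eq;def}). Every point of
$X^{\circ}$ is the centre of a coordinate disc $B(5)\subset X^{\circ}$ on
which (\ref{eq;M}) holds for some $M$. On the $i$-th sheet of $Y$ over
such a disc, $u_t$ and $\omega_t$ are the $u_i$ and $\omega_i$ of
Corollary \ref{cor;local}, with $h=h_t$ and $h_0=h_{\infty}$. In
particular, $\omega_t$ is holomorphic on $Y^{\circ}$.

\begin{lem}
\label{lem;extend}
The form $\omega_t$ extends to a holomorphic $1$-form on $Y$.
\end{lem}
\pf
Let $P\in D$ and $Q\in\pi^{-1}(P)$. We use the frame of $E$ near $P$
formed by the frames $(\zeta^ae)$ of all the summands in
\S\ref{sub;limit}. In this frame $\nabla_{h_t}=d+A\,dz$, where $A$ is
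smooth at $z=0$. By (\ref{eq;model}), $\nabla_{h_{\infty}}=d+N\,dz/z$,
where $N$ is a constant diagonal matrix whose restriction to $E_Q$ has
trace $0$.

Take a point of $Y^{\circ}$ near $Q$, with coordinate $\zeta_0$. The
projection $\Pi(\zeta_0)$ annihilates the summands other than $E_Q$. On
the $m$ points $\zeta^m=\zeta_0^m$, the function
$m^{-1}\sum_{a=0}^{m-1}(\zeta/\zeta_0)^a$ equals $1$ at $\zeta_0$ and $0$
elsewhere. Therefore
\[
 \Pi(\zeta_0)(\zeta^be)=\frac1m\sum_{a=0}^{m-1}\zeta_0^{\,b-a}\,\zeta^ae.
\]
All diagonal entries of this block equal $1/m$, so $\tr(\Pi N)=0$. Since
$dz=m\zeta^{m-1}d\zeta$, we get
\[
 \omega_t=\tr(\Pi A)\,dz
 =\sum_{a,b=0}^{m-1}\zeta^{\,m-1-a+b}\,A_{ba}\,d\zeta,
\]
where $(A_{ba})$ is the $E_Q$-block of $A$. No exponent is negative. Thus
$\omega_t$ is bounded near $Q$, and the singularity is removable.
\hfill\qed

\vspace{.1in}
The bound just obtained may depend on $t$. Only the holomorphy will be
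used.

\begin{prop}
\label{prop;u}
On each compact subset of $Y^{\circ}$ we have
$|u_t|\leq Ce^{-\epsilon t}$ for all $t\geq1$, with some $C,\epsilon>0$.
\end{prop}
\pf
Choose smooth loops $\gamma_1,\ldots,\gamma_{2g(Y)}$ in $Y^{\circ}$ which
form a basis of $H_1(Y,\R)$. Let $\alpha_1,\ldots,\alpha_{2g(Y)}$ be
smooth closed real $1$-forms on $Y$ representing the dual basis. Let $W$
be the complement in $Y$ of small disjoint open discs around the points
of $\pi^{-1}(D)$. It is a compact connected surface with boundary. We may
assume that its interior contains the given compact set, the loops
$\gamma_j$, and a whole fibre of $\pi$.

We measure $1$-forms on $W$ by $\pi^{\ast}g_X$, and we cover $\pi(W)$ by
finitely many discs $B(1)$ as above. Corollary \ref{cor;local}(i) gives
\begin{equation}
\label{eq;almost-exact}
 |du_t-\omega_t-\overline{\omega}_t|\leq Ce^{-\epsilon t}
 \qquad\mbox{on $W$.}
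\end{equation}
Since $\int_{\gamma_j}du_t=0$, the periods
$c_j=\int_{\gamma_j}(\omega_t+\overline{\omega}_t)$ are
$O(e^{-\epsilon t})$. By Lemma \ref{lem;extend},
$\omega_t+\overline{\omega}_t$ is a harmonic form on $Y$. It therefore
minimizes the $L^2$-norm in its cohomology class, which contains
$\sum c_j\alpha_j$. Hence
\[
 \|\omega_t+\overline{\omega}_t\|_{L^2(Y)}
 \leq\sum_j|c_j|\,\|\alpha_j\|_{L^2(Y)}=O(e^{-\epsilon t}).
\]
The $L^2$-norm of a $1$-form is conformally invariant. So the mean value
inequality, applied on the sheets over our discs, gives
$\omega_t=O(e^{-\epsilon t})$ on $W$. By (\ref{eq;almost-exact}), the
same is true of $du_t$. Thus any two values of $u_t$ on $W$ differ by
$O(e^{-\epsilon t})$. Finally, the sum of the values of $u_t$ over a
fibre is $O(e^{-\epsilon t})$ by Corollary \ref{cor;local}(ii).
\hfill\qed

\vspace{.1in}
Cover $K$ by finitely many discs $B(1/2)$. On each of them, Proposition
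\ref{prop;u} and Corollary \ref{cor;local}(iii) give (\ref{eq;main}).
This proves Theorem \ref{thm;main}.
\hfill\qed

\subsection{Proof of Theorem \ref{thm;family}}

Each $(E_x,\theta_x)$ satisfies Condition \ref{cond}, so
\S\ref{sub;proof} applies to it. We check that the constants are uniform.
Those of Corollary \ref{cor;local} depend on the Higgs bundle only
through $r$ and $M$. The eigenvalues of $\theta_x$ are given by $\Phi_0$.
Hence each point of $(\cS\times X)\setminus\cD$ has a neighbourhood
$\cS'\times B(5)$ on which a single $M$ works. Consequently, the
estimates in Corollary \ref{cor;local} and the mean value inequality are
uniform on compact subsets of $\cY^{\circ}$.

As $\cK$ is compact, it suffices to work near one point
$(x_0,P)\in\cK$. Take a neighbourhood $\cS'\times B(5)$ as above, and let
$U=\overline{B(1)}$. By Ehresmann's theorem, we identify $\cY$ smoothly
with $\cS'\times Y_{x_0}$ over $\cS'$, after shrinking $\cS'$. Choose
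$\gamma_j$, $\alpha_j$ and $W$ on $Y_{x_0}$ as in Proposition
\ref{prop;u}, with $\pi_{x_0}^{-1}(U)$ in the interior of $W$. For a
sufficiently small compact neighbourhood $\cS_0$ of $x_0$, we have
\[
 \cS_0\times W\subset\cY^{\circ},\qquad
 \pi_x^{-1}(U)\subset W\quad(x\in\cS_0).
\]
We use the same $\gamma_j$, $\alpha_j$ and $W$ for all $x\in\cS_0$. The
remaining constants in the proof of Proposition \ref{prop;u} are the
norms $\|\alpha_j\|_{L^2(Y_x)}$, and the lengths of the $\gamma_j$ and
the intrinsic diameter of $W$ with respect to $\pi_x^{\ast}g_X$. They are
bounded on $\cS_0$, because the complex structure of $Y_x$ and the metric
$\pi_x^{\ast}g_X$ on $W$ depend continuously on $x$. So Proposition
\ref{prop;u} holds on $\pi_x^{-1}(U)$ uniformly for $x\in\cS_0$, and
Corollary \ref{cor;local}(iii) concludes the proof. None of the constants
involves $L_x$ or the metric of $\det E_x$.
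\hfill\qed

\section{Complements}
\label{sec;complements}

\subsection{The symmetric case}

Here $X$ need not be compact. Suppose that $\theta$ is self-adjoint for a
non-degenerate holomorphic symmetric pairing $G$ of $E$. A metric is
\emph{compatible} with $G$ if $v\mapsto G(v,\cdot)$ is an isometry
$E\to E^{\vee}$. The eigenlines are $G$-orthogonal. Let $h^G$ be the
decoupled metric on $X^{\circ}$ with $h^G(v,v)=|G(v,v)|$ for eigenvectors
$v$.

\begin{prop}[{\cite[Theorem 1.3]{MS}}]
Harmonic metrics $h_t$ of $(E,t\theta)$ which are compatible with $G$
satisfy {\rm(\ref{eq;main})} on compact subsets of $X^{\circ}$, with
$h^G$ in place of $h_{\infty}$.
\end{prop}
\pf
In an eigenframe we have $G(e_i,\cdot)=G(e_i,e_i)e_i^{\vee}$, and so
$|e_i|_{h_t}=|G(e_i,e_i)|\,|e_i^{\vee}|_{h_t}$. This says that
$u_i=\log|p_i|_{h_t}$. Apply Lemma \ref{lem;orth} and Corollary
\ref{cor;local}(iii).
\hfill\qed

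\subsection{The irreducible case}

Let $X$ be compact again. In place of Condition \ref{cond}, assume that
$Y$ is connected and that near each $P\in D$ there is a holomorphic
splitting $E=\bigoplus_{Q\in\pi^{-1}(P)}E_Q$, where, away from $P$, the
summand $E_Q$ is the sum of the eigenlines parametrized by a disc around
$Q$. This holds if the spectral curve is locally irreducible. Indeed,
stability then implies that $Y$ is connected, and the generalized
eigenspaces at $P$ give the splitting.

\begin{prop}[{\cite[Theorem 1.4]{MS}}]
There is a unique decoupled metric $h_{\infty}$ with determinant
$h_{\det E}$ which satisfies {\rm(a)} and {\rm(b)} of Remark
{\rm\ref{rem;unique}}. As $t\to\infty$, the metrics $h_t$ converge to it
in $C^{\infty}$ on compact subsets of $X^{\circ}$.
\end{prop}
\pf
Uniqueness was shown in Remark \ref{rem;unique}. The eigenline bundle
extends to a line subbundle $F\subset\pi^{\ast}E$ on $Y$. Let $k_t$ be
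the metric of $F$ induced by $h_t$. For a local frame $v$ of $F$, put
$\mu_t=\frac{\sqrt{-1}}{2\pi}\del\overline{\del}\log k_t(v,v)$. By Lemma
\ref{lem;bochner}, $\mu_t$ is a non-negative measure on $Y$, and its
total mass is $-\deg F$. By Proposition \ref{prop;frame}, $\mu_t\to0$
locally uniformly on $Y^{\circ}$. The same proposition shows that, for
holomorphic frames $v_1,\ldots,v_n$ of distinct eigenlines,
\begin{equation}
\label{eq;wedge}
 \log|v_1\wedge\cdots\wedge v_n|_{h_t}-\sum_j\log|v_j|_{h_t}
 \longrightarrow0
 \qquad\mbox{in $C^1$, locally on $X^{\circ}$.}
\end{equation}
Indeed, the left side is unchanged when the $v_j$ are rescaled.

We compute the mass of $\mu_t$ near $Q\in\pi^{-1}(P)$. By the flux of a
function $\varphi$ across a circle we mean
$\frac1{2\pi}\oint\ast d\varphi$. Let $\tau_Q$ be a holomorphic frame of
$\det E_Q$, and let $b_Q(t)$ be the flux of $\log|\tau_Q|_{h_t}$ across a
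fixed small circle around $P$. Lemma \ref{lem;bochner}, applied to an
exterior power of $E$, gives $b_Q(t)\geq0$. The function
$\log|\bigwedge_Q\tau_Q|_{h_t}$ is harmonic, so (\ref{eq;wedge}) gives
$\sum_Qb_Q(t)\to0$. Hence each $b_Q(t)$ tends to $0$.

Write $z=\zeta^m$ near $Q$, let $\xi$ be a primitive $m$-th root of
unity, and let $v$ be a frame of $F$ near $Q$. Then
\begin{equation}
\label{eq;n}
 v(\zeta)\wedge v(\xi\zeta)\wedge\cdots\wedge v(\xi^{m-1}\zeta)
 =\zeta^{n}g(\zeta)\,\pi^{\ast}\tau_Q
\end{equation}
for an integer $n$ and a nowhere vanishing holomorphic function $g$. Let
$U_Q$ be the disc around $Q$ bounded by the preimage of our circle. We
take the flux of the logarithm of the norm of (\ref{eq;n}) across
$\del U_Q$. By (\ref{eq;wedge}), we get
$m\,\mu_t(U_Q)=n+m\,b_Q(t)+o(1)$. Thus $\mu_t$ converges weakly to
$\sum_Q\nu_Q\delta_Q$, where $\nu_Q=n/m$.

Up to a constant, $\log(k_t/k_1)$ is the Green potential of
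$\mu_t-\mu_1$ on $Y$. These potentials converge locally uniformly on
$Y^{\circ}$, because $\mu_t$ converges weakly and its density tends to
$0$ locally uniformly there. Hence, for suitable constants $c_t$, the
metrics $e^{-c_t}k_t$ converge locally uniformly to a flat metric $k$ on
$Y^{\circ}$, and $|v|_k$ is comparable to $|\zeta|^{\nu_Q}$ near $Q$. The
decoupled metric $h_{\infty}=\pi_{\ast}k$ satisfies (a). By (\ref{eq;n}),
the harmonic function $\log|\tau_Q|_{h_{\infty}}$ is bounded, which gives
(b). We may therefore rescale $k$, and shift the $c_t$, so that
$\det h_{\infty}=h_{\det E}$.

Now $u_t-c_t\to0$ locally uniformly on $Y^{\circ}$. Corollary
\ref{cor;local}(ii) shows that $c_t\to0$, and Corollary
\ref{cor;local}(iii) gives the convergence.
\hfill\qed

\end{document}
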